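\documentclass[onecolumn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\begin{document}

\title{Sharp Finite-Size Microcanonical Thermodynamics of Equispaced Finite-Level Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive sharp finite-$N$ bounds on the microcanonical thermodynamics of $N$ noninteracting particles with levels $\{0,\varepsilon,\ldots,(p-1)\varepsilon\}$, for arbitrary $p$. Set $\varepsilon=k_B=1$, let $q=Nu$ be the total energy, and let $s(u,p)$ and $\beta(u,p)$ be the thermodynamic-limit entropy and inverse temperature. For $0<u\leq(p-1)/2$, the exact Boltzmann inverse temperature differs from $\beta(u,p)$ by an amount between $-\ln[1+1/(N+q-1)]$ and $\ln[1+1/(N(p-1)-q)]$. For $N\geq3$, the exact entropy is $Ns(u,p)-\frac12\ln[2\pi Nu(1+u)]+\Theta$, where $\Theta$ increases with the energy and $-\frac1{12N}-\frac1{12q}<\Theta<\frac12\ln3$. Higher energies follow by symmetry. We also obtain sharp bounds on the curvature of the entropy and on the heat capacity. Finally, the number of microstates gained by adding one level is log-concave in $p$ for every $N$ and $q$. This proves the unimodality conjectured by Li in 2014. His conjectured position of the maximum is false, and we give the correct one for large $N$.
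\end{abstract}

An isolated collection of particles with finitely many levels is the simplest system whose entropy rises and then falls with the energy. The falling branch describes negative temperatures, first observed with nuclear spins \cite{purcell,ramsey}. Entropy and temperature are usually computed for infinitely many particles, and their behavior in small isolated systems is a separate question \cite{swendsen,burke}. Here we study it for $N\geq2$ particles with $p\geq2$ equispaced levels,
\begin{equation}
\mathcal H=\varepsilon\sum_{i=1}^N\sigma_i,\qquad \sigma_i\in\{0,1,\ldots,m\},\qquad m=p-1 .
\end{equation}
We use units with $\varepsilon=k_B=1$. The multiplicity at total energy $q=Nu$ is the coefficient
\begin{equation}
\Omega_p(q,N)=[x^q]\,P_p(x)^N,\qquad P_p(x)=1+x+\cdots+x^{p-1}.
\label{omega}
\end{equation}

The thermodynamic limit of this model is understood. De Sousa \cite{desousa} obtained $s(u,p)$ and $\beta(u,p)$ for arbitrary $p$ and left finite $N$ open. The same entropy density had been studied by Fahssi \cite{fahssi}. Corrections for fixed $p$ and $N\to\infty$ follow from saddle-point and Edgeworth expansions \cite{flajolet,li,neuschel}. At finite $N$, the sequence (\ref{omega}) is known to be symmetric and log-concave in $q$; see the recent account \cite{belbachir}. Mattner and Roos \cite{mattner} found an optimal upper bound for its central term. Away from the center, general results on log-concave sequences \cite{blp,aravinda} give
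\begin{equation}
\frac{q^q}{(q+1)^{q+1}}\leq\Omega_p(q,N)\,e^{-Ns(u,p)}\leq\frac1{\sqrt{1+Nv}},
\label{old}
\end{equation}
where $v$ is the canonical variance of $\sigma_i$. At fixed $u$ and $p$, the two sides differ by a factor of order $\sqrt N$.

Two questions therefore remain. The first is how far the limiting formulas can be from the truth for a given $N$, including low energies and large $p$. The second is how a finite system approaches the unbounded spectrum as levels are added. In this connection Li \cite{li} conjectured that, for a positive integer $u$, the increment $\Omega_p(Nu,N)-\Omega_{p-1}(Nu,N)$ is unimodal in $p$, with its maximum at $\lfloor\log_{1+1/u}N\rfloor$ or at the next integer.

In this Letter, we answer both questions. We bound the temperature in Eq.~(\ref{Tminus}), the entropy in Eq.~(\ref{entropy}), and the curvature and heat capacity in Eqs.~(\ref{curv}) and (\ref{heat}). These bounds are explicit and sharp, and the entropy bound fixes the multiplicity within a factor of $2$. Li's conjecture is settled by Eqs.~(\ref{lcp}) and (\ref{mode}). To our knowledge, these results are new.

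We first fix the notation. For $0<u<m$, let $w_j=x^j/P_p(x)$, $0\leq j\leq m$, be the canonical distribution with mean $u$, and let $v$ be its variance. The fugacity $x=x(u)$ increases with $u$, and \cite{desousa}
\begin{equation}
s(u,p)=\ln P_p(x)-u\ln x,\qquad\beta(u,p)=\frac{\partial s}{\partial u}=-\ln x,\qquad\frac{\partial\beta}{\partial u}=-\frac1v .
\end{equation}
The function $s$ extends continuously to $[0,m]$, with $s(0,p)=0$. For the unbounded spectrum, which is the Einstein solid,
\begin{equation}
\Omega_\infty(q,N)=\binom{N+q-1}{q},\qquad s(u,\infty)=(1+u)\ln(1+u)-u\ln u,
\end{equation}
and $\beta(u,\infty)=\ln(1+1/u)$. At finite $N$, the Boltzmann entropy is $S_p(q)=\ln\Omega_p(q,N)$, and its two slopes define the inverse temperatures
\begin{equation}
\beta^-(q)=S_p(q)-S_p(q-1),\qquad\beta^+(q)=S_p(q+1)-S_p(q).
\end{equation}
With $\bar q=Nm-q$, the reflection $\sigma_i\to m-\sigma_i$ gives
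\begin{equation}
S_p(\bar q)=S_p(q),\qquad\beta^\pm(\bar q)=-\beta^\mp(q),\qquad\beta(m-u,p)=-\beta(u,p).
\label{mirror}
\end{equation}

A nonnegative sequence $r$ is called log-concave if its support is an interval of integers and $r(k)^2\geq r(k-1)r(k+1)$. Such a sequence is unimodal and satisfies
\begin{equation}
r(i)\,r(l)\leq r(j)\,r(k)\qquad\text{if }\ i\leq j,k\leq l\ \text{ and }\ i+l=j+k .
\label{lc}
\end{equation}
Convolution preserves log-concavity \cite{keilson}. In particular, every product of polynomials $P_p$ has log-concave coefficients.

The method is easiest to see for $p=3$. Let $n_0,n_1,n_2$ be the occupation numbers. A state of energy $q+1$ arises from a state of energy $q$ by promoting one particle. Give the promotion $j\to j+1$ the weight $j+1$. The weights entering any state then add up to $q+1$. Those leaving a state add up to $n_0+2n_1=N+q-3n_2$. Hence
\begin{equation}
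(q+1)\,\Omega_3(q+1,N)=\big(N+q-3\langle n_2\rangle\big)\,\Omega_3(q,N),
\end{equation}
with the average taken at energy $q$. The exact temperature is thus determined by the population of the top level.

The same count applies to any $p$. The microcanonical distribution of one particle is
\begin{equation}
\nu_j=\frac{\Omega_p(q-j,N-1)}{\Omega_p(q,N)},\qquad0\leq j\leq m .
\end{equation}
The weights leaving a state add up to $N+q$, minus $p$ for each particle in the top level. Therefore
\begin{equation}
(q+1)\,\Omega_p(q+1,N)=(N+q-Np\,\nu_m)\,\Omega_p(q,N).
\end{equation}
This elementary identity is a discrete relative of the B-spline recurrence \cite{deboor}. In terms of $R(q)=\Omega_p(q,N)/\Omega_\infty(q,N)$, it reads
\begin{equation}
\frac{R(q+1)}{R(q)}=1-\frac{p\,\nu_m}{1+u},\qquad0\leq q\leq Nm .
\label{micro}
\end{equation}
Its canonical counterpart follows from $u/x=\sum_{j<m}(j+1)w_j=1+u-p\,w_m$. Writing $\Delta(u)=\beta(u,p)-\beta(u,\infty)$, we find
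\begin{equation}
e^{\Delta(u)}=1-\frac{p\,w_m}{1+u}=1-\frac{p\,x^m}{\sum_{j=0}^m(j+1)x^j}.
\label{canon}
\end{equation}
The last form shows that $\Delta$ is strictly decreasing and that $\Delta(0)=0$.

Equations (\ref{micro}) and (\ref{canon}) differ only in the top-level probability, and the two probabilities can be compared by a standard crossing argument \cite{whitt,yu}. Let $0<q<Nm$. The ratio $\nu_j/w_j$ is log-concave in $j$, so the set of $j$ with $\nu_j>w_j$ is an interval. If it contained $m$, it would be of the form $\{j_0,\ldots,m\}$, and we would have
\begin{equation}
\sum_{j=0}^m\left(j-j_0+\tfrac12\right)(\nu_j-w_j)>0 .
\end{equation}
This is impossible, because $\nu$ and $w$ are both normalized and both have mean $u$. Hence $\nu_m\leq w_m$, and
\begin{equation}
\ln\frac{R(q+1)}{R(q)}\geq\Delta(q/N),\qquad0\leq q<Nm,
\label{master}
\end{equation}
where both sides vanish at $q=0$. This inequality controls both the temperature and the entropy.

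For the temperature, take $0<q<Nm$ and use $\Omega_\infty(q+1,N)/\Omega_\infty(q,N)=(N+q)/(q+1)$. Equation (\ref{master}) at $q$ gives
\[
\beta^+(q)\geq\ln\frac{N+q}{q+1}+\Delta(u)=\beta(u,p)-\ln\frac{q+1}{q}.
\]
The same equation at $q-1$, together with the monotonicity of $\Delta$, gives
\[
\beta^-(q)\geq\ln\frac{N+q-1}{q}+\Delta(u)=\beta(u,p)-\ln\frac{N+q}{N+q-1}.
\]
The reflection (\ref{mirror}) turns these lower bounds into upper bounds. We conclude that, for all $N\geq2$, $p\geq2$ and $0<q<Nm$,
\begin{align}
-\ln\left(1+\frac1{N+q-1}\right)&\leq\beta^-(q)-\beta(u,p)\leq\ln\left(1+\frac1{\bar q}\right),\label{Tminus}\\
-\ln\left(1+\frac1q\right)&\leq\beta^+(q)-\beta(u,p)\leq\ln\left(1+\frac1{N+\bar q-1}\right).\label{Tplus}
\end{align}
In particular, $|\beta^-(q)-\beta(u,p)|\leq2/N$ whenever $u\leq m/2$, for every $p$ and down to the first excited state. The same holds for $\beta^+$ when $u\geq m/2$.

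We turn to the entropy. Define
\begin{equation}
\Lambda(q)=\ln R(q)-N\big[s(u,p)-s(u,\infty)\big].
\end{equation}
Then $\Lambda(0)=0$. Since $\Delta$ is strictly decreasing, Eq.~(\ref{master}) gives
\begin{equation}
\Lambda(q+1)-\Lambda(q)\geq\Delta(q/N)-\int_q^{q+1}\Delta(t/N)\,dt>0 .
\end{equation}
Thus $\Lambda$ is increasing, and for $0\leq q\leq Nm$
\begin{equation}
\Omega_p(q,N)\geq\binom{N+q-1}{q}\,e^{N[s(u,p)-s(u,\infty)]}.
\label{lower}
\end{equation}
To display the size of the correction, define $\Theta(q)$ for $q\geq1$ by
\begin{equation}
S_p(q)=Ns(u,p)-\tfrac12\ln\big[2\pi Nu(1+u)\big]+\Theta(q).
\label{theta}
\end{equation}
Let $\rho(t)=\ln\Gamma(t+1)-(t+\frac12)\ln t+t-\frac12\ln2\pi$ be the Stirling remainder. By Binet's formula \cite{ww}, $\rho$ is convex and $0<\rho(t)<1/(12t)$. Expressing the factorials in $\Omega_\infty$ through $\rho$, one obtains
\begin{equation}
\Theta(q)=\Lambda(q)+\rho(N+q)-\rho(q)-\rho(N).
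\end{equation}
Convexity makes $\rho(N+q)-\rho(q)$ nondecreasing in $q$. Hence $\Theta$ is increasing, and it exceeds $-1/(12N)-1/(12q)$.

An upper bound for $q\leq q_c=Nm/2$ is therefore needed only at $q_0=\lfloor q_c\rfloor$. There we use the theorem of Mattner and Roos \cite{mattner}: for $N\geq3$ and $p\geq2$,
\begin{equation}
\max_q\Omega_p(q,N)<p^N\sqrt{\frac6{\pi(p^2-1)N}},
\label{mr}
\end{equation}
and the ratio of the two sides tends to $1$ as $N\to\infty$ at fixed $p$. Put
\[
F(t)=-Ns(t/N,p)+\tfrac12\ln\big[2\pi t(N+t)/N\big],
\]
so that $\Theta(q)=S_p(q)+F(q)$. Since $s(m/2,p)=\ln p$ and $q_c(N+q_c)=N^2(p^2-1)/4$, Eq.~(\ref{mr}) states that $S_p(q_0)+F(q_c)<\frac12\ln3$. If $Nm$ is even, this is the desired bound on $\Theta(q_0)$.

If $Nm$ is odd, then $q_0=q_c-\frac12$, and it remains to show that $F(q_0)\leq F(q_c)$. For $u\leq m/2$ the distribution $w$ is nonincreasing, so it is a mixture of uniform distributions on sets $\{0,\ldots,k\}$. A component with mean $\mu$ has second moment $(4\mu^2+\mu)/3$. Jensen's inequality then gives $v\geq u(1+u)/3$. Using $\beta(m/2,p)=0$ and integrating by parts, we get
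\begin{align}
\int_{q_0}^{q_c}\beta(t/N,p)\,dt&=\int_{q_0}^{q_c}\frac{t-q_0}{Nv(t/N)}\,dt\leq\int_{q_0}^{q_c}\frac{3N(t-q_0)}{t(N+t)}\,dt\nonumber\\
&\leq\int_{q_0}^{q_c}\frac{3N}{4t(N+t)}\,dt\leq\int_{q_0}^{q_c}\frac{N+2t}{2t(N+t)}\,dt .
\end{align}
The second inequality is Chebyshev's integral inequality, since $t-q_0$ increases and has mean $1/4$, while $1/[t(N+t)]$ decreases. The third uses $2t\geq N-1\geq N/2$. The last integral minus the first is $F(q_c)-F(q_0)$, which is therefore nonnegative. We have proved that the correction in Eq.~(\ref{theta}) is increasing in $q$ and obeys
\begin{equation}
-\frac1{12N}-\frac1{12q}<\Theta(q)<\frac12\ln3,\qquad N\geq3,\quad1\leq q\leq\frac{Nm}2 .
\label{entropy}
\end{equation}
This extends the Mattner--Roos bound from the center of the spectrum to every energy. The corresponding upper and lower bounds on $\Omega_p$ differ by a factor of at most $\sqrt3\,e^{1/9}<2$, in place of the growing factor in Eq.~(\ref{old}).

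The heat capacity depends on the curvature of the entropy, which we measure by
\begin{equation}
K_N(q)=e^{\beta^-(q)-\beta^+(q)}=\frac{\Omega_p(q,N)^2}{\Omega_p(q-1,N)\,\Omega_p(q+1,N)} .
\end{equation}
For the Einstein solid this ratio is $J_N(q)=1+(N-1)/[q(N+q)]$, a decreasing function of $q$. We now show, by induction on $N$, that $K_N(q)\geq J_N(q)$ for $0<q<Nm$. Equivalently, $H(q)=R(q)^2-R(q-1)R(q+1)$ is nonnegative.

For $q\leq m$ we have $R(q-1)=R(q)=1\geq R(q+1)$, so $H(q)\geq0$. For $q\geq(N-1)m$ we have $\bar q\leq m\leq q$, and the previous case gives $K_N(q)=K_N(\bar q)\geq J_N(\bar q)\geq J_N(q)$. These two ranges cover $N=2$. Let then $N\geq3$ and $m<q<(N-1)m$. By Eq.~(\ref{micro}),
\begin{equation}
d(q)\equiv R(q)-R(q+1)=\frac{p\,\Omega_p(q-m,N-1)}{\Omega_\infty(q,N+1)},
\end{equation}
which is positive at $q-1$, $q$ and $q+1$. The induction hypothesis yields
\begin{equation}
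\frac{d(q)^2}{d(q-1)\,d(q+1)}=\frac{K_{N-1}(q-m)}{J_{N+1}(q)}\geq\frac{J_{N-1}(q-m)}{J_{N+1}(q)}\geq1 .
\label{dlc}
\end{equation}
The last step follows by multiplying the two inequalities
\[
\frac{q-m}{q}\leq\frac{N-2}{N-1},\qquad\frac{N-1+q-m}{N+1+q}\leq\frac{N-1}{N},
\]
both of which hold for $q\leq(N-1)m$. Now observe that
\[
H(q)=R(q)\,d(q)-R(q+1)\,d(q-1),\qquad H(q+1)=R(q)\,d(q+1)-R(q+1)\,d(q).
\]
If $H(q+1)\geq0$, Eq.~(\ref{dlc}) gives
\[
\frac{R(q+1)}{R(q)}\leq\frac{d(q+1)}{d(q)}\leq\frac{d(q)}{d(q-1)},
\]
so that $H(q)\geq0$. Descending from $q=(N-1)m$ completes the induction.

Combining this result with the reflection (\ref{mirror}), and taking the upper bound from Eqs.~(\ref{Tminus}) and (\ref{Tplus}), we obtain
\begin{equation}
J_N\big(\min(q,\bar q)\big)\leq K_N(q)\leq\left(1+\frac1q\right)\left(1+\frac1{\bar q}\right),\qquad0<q<Nm .
\label{curv}
\end{equation}
The entropy is thus at least as concave as that of $N$ oscillators, and at most as concave as that of $Nm$ two-level particles.

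Where $\beta^+(q)>0$, one quantum of energy raises the temperature from $1/\beta^-$ to $1/\beta^+$. The heat capacity is then $C_p(q)=\beta^+\beta^-/(\beta^--\beta^+)$. Since $R$ is nonincreasing, $\beta^\pm$ do not exceed their Einstein values, and by Eq.~(\ref{curv}) their difference is at least its Einstein value. Hence
\begin{equation}
0<C_p(q)\leq C_\infty(q)<N-1 .
\label{heat}
\end{equation}
For the last inequality, write $1/C_\infty(q)=T(q+1)-T(q)$, with $T(t)=1/\ln(1+a)$ and $a=(N-1)/t$. Then $(N-1)T'(t)=a^2/[(1+a)\ln^2(1+a)]$, which exceeds $1$ because $\ln(1+a)<a/\sqrt{1+a}$.

The solvable cases test these results and show that they are sharp. For $p=2$, a distribution on two levels is fixed by its mean, so $\nu=w$. Indeed,
\begin{equation}
\beta^-(q)=\ln\frac{N-q+1}{q},\qquad\beta(u,2)=\ln\frac{N-q}{q},
\end{equation}
and the upper bounds in Eqs.~(\ref{Tminus}) and (\ref{curv}) are equalities at every energy. They are also equalities for every $p$ when $N=2$ and $q=p-1$.

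For $p=3$ and $N=3$, the multiplicities are $1,3,6,7,6,3,1$. At $q=3$ one has $\beta(1,3)=0$, and Eqs.~(\ref{Tminus}), (\ref{entropy}) and (\ref{curv}) give, respectively,
\[
\frac56\leq e^{\beta^-}=\frac76\leq\frac43,\qquad e^{\Theta}=\frac{7\sqrt{12\pi}}{27}<\sqrt3,\qquad\frac{10}9\leq K_3=\frac{49}{36}\leq\frac{16}9 .
\]

For $p\to\infty$ at fixed $N$ and $q$, the lower bounds in Eqs.~(\ref{Tminus}), (\ref{lower}) and (\ref{curv}) become equalities, and $C_p=C_\infty$. Moreover, $C_\infty\to N-1$ as $q\to\infty$. The constant $\frac12\ln3$ in Eq.~(\ref{entropy}) is approached at the center of the spectrum, for every $p$, as $N\to\infty$. The restriction $N\geq3$ is necessary: for $N=2$ and $q=p-1$ one has $e^{2\Theta}=\pi(1-p^{-2})$, which exceeds $3$ when $p\geq5$.

We now follow the approach to the unbounded spectrum at fixed $N\geq2$ and $q\geq1$. The increment
\begin{equation}
A_p=\Omega_p(q,N)-\Omega_{p-1}(q,N),\qquad p\geq2,
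\end{equation}
counts the microstates whose highest occupied level is $p-1$. It is positive exactly when $u\leq p-1\leq q$. To compare different values of $p$, we add the levels to one particle at a time. Put $D=N-1$. For $M=D\ell+b$, with $\ell\geq0$ and $0\leq b\leq D$, define
\begin{equation}
G_M(k)=[x^k]\,P_{\ell+2}(x)^b\,P_{\ell+1}(x)^{D-b}.
\end{equation}
This is the multiplicity of $D$ particles whose top levels add up to $M$ and are as equal as possible. It is log-concave in $k$, with support $0\leq k\leq M$. Factoring $P_p^N-P_{p-1}^N$ and using $P_p-P_{p-1}=x^{p-1}$, we find
\begin{equation}
A_p=W_p(q-p+1),\qquad W_p(k)=\sum_{M=D(p-2)}^{D(p-1)}G_M(k).
\end{equation}
We need two properties of $G$. They are instances of the monotonicity and negative dependence of log-concave variables with a fixed sum \cite{efron,joagdev}, and we verify them directly.

First, the step $M\to M+1$ raises the top level of one particle from $\ell$ to $\ell+1$. If $r$ is the multiplicity of the other particles, then
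\[
G_M(k)=\sum_{i=0}^\ell r(k-i),\qquad G_{M+1}(k)=G_M(k)+r(k-\ell-1).
\]
By Eq.~(\ref{lc}), $r(k+1-i)\,r(k-\ell-1)\leq r(k-i)\,r(k-\ell)$ for $0\leq i\leq\ell$. Summing over $i$ gives
\begin{equation}
G_M(k+1)\,G_{M+1}(k)\leq G_M(k)\,G_{M+1}(k+1).
\label{tp}
\end{equation}

Second, $G_M(k)$ is log-concave in $M$. If $D$ divides $M$, the steps $M-1\to M\to M+1$ can both be applied to the same particle. The three values are then consecutive partial sums of the log-concave sequence $r(k-i)$, $i\geq0$. Such partial sums are log-concave, being a convolution with $1,1,\ldots$. If $D$ does not divide $M$, the two steps raise two different particles from $\ell$ to $\ell+1$. Let $r$ now be the multiplicity of the other $D-2$ particles. The three values are $X$, $X+Y$ and $X+2Y+Z$, where
\[
X=\sum_{i,i'=0}^\ell r(k-i-i'),\qquad Y=\sum_{i=0}^\ell r(k-\ell-1-i),\qquad Z=r(k-2\ell-2).
\]
Equation (\ref{lc}) gives $XZ\leq Y^2$ term by term, and this is equivalent to $X(X+2Y+Z)\leq(X+Y)^2$.

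For $M\leq M'$ and $k\geq1$, we now have
\begin{equation}
G_M(k+1)\,G_{M'}(k-1)\leq G_M(k)\,G_{M'}(k).
\label{cross}
\end{equation}
Indeed, if the left side is nonzero, then $M\geq k+1$. Iterating Eq.~(\ref{tp}) and then using log-concavity in $k$ gives
\[
\frac{G_M(k+1)}{G_M(k)}\leq\frac{G_{M'}(k+1)}{G_{M'}(k)}\leq\frac{G_{M'}(k)}{G_{M'}(k-1)} .
\]
Take $p\geq3$ and $k=q-p+1$. We may assume $k\geq1$, since otherwise $A_{p+1}=0$. Every index $M$ in $W_{p-1}$ is smaller than every index in $W_{p+1}$, so Eq.~(\ref{cross}) can be summed:
\[
A_{p-1}A_{p+1}=W_{p-1}(k+1)\,W_{p+1}(k-1)\leq W_{p-1}(k)\,W_{p+1}(k).
\]
The moving sum $\sum_{b=0}^DG_{M+b}(k)$ is log-concave in $M$, being a convolution. The numbers $W_{p-1}(k)$, $W_p(k)$ and $W_{p+1}(k)$ are its values at three equally spaced points, so the last product is at most $W_p(k)^2$. Therefore
\begin{equation}
A_{p-1}\,A_{p+1}\leq A_p^2\qquad\text{for all }N\geq2,\ q\geq1,\ p\geq3 .
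\label{lcp}
\end{equation}
The highest occupied level thus has a log-concave distribution. This proves the unimodality conjectured by Li, without his restriction to integer $u$. For compositions with an unrestricted number of parts, the analogous unimodality and the position of the maximum were studied by Odlyzko and Richmond \cite{odlyzko}.

Li's position for the maximum is not correct. For $N=q=6$, the values $A_2,\ldots,A_7$ are $1,140,195,90,30,6$. The maximum is at $p=4$, whereas $\lfloor\log_26\rfloor+1=3$. To find the true position, fix a rational $u>0$ and let $N\to\infty$ with $q=Nu$ an integer. Put $\xi=u/(1+u)$ and $y=N\xi^p$. Inclusion--exclusion gives
\begin{equation}
\frac{\Omega_p(q,N)}{\Omega_\infty(q,N)}=\sum_{i\geq0}(-1)^i\binom Ni\frac{\Omega_\infty(q-ip,N)}{\Omega_\infty(q,N)} .
\end{equation}
Let $y$ stay in a compact subset of $(0,\infty)$, so that $p=O(\ln N)$. For fixed $i$, the last ratio is
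\[
\prod_{t=0}^{ip-1}\frac{q-t}{N+q-1-t}=\xi^{ip}\left[1+O\left(\frac{\ln^2N}{N}\right)\right].
\]
The $i$th term is then $(-y)^i/i!+o(1)$. By the Bonferroni inequalities the sum is $e^{-y}+o(1)$, uniformly in $y$. Taking the second difference in $p$,
\begin{equation}
\frac{A_{p+1}-A_p}{\Omega_\infty(q,N)}=e^{-y}\big[\varphi(y)-2\big]+o(1),\qquad\varphi(y)=e^{(1-\xi)y}+e^{-(1-\xi)y/\xi}.
\label{diff}
\end{equation}

The function $\varphi$ is strictly convex and unbounded, with $\varphi(0)=2$ and $\varphi'(0)<0$. Hence $\varphi-2$ changes sign once on $y>0$, from negative to positive, at a point $y_*$. To locate it, regard $\varphi(1)$ and $\varphi(\xi)$ as functions of $\xi\in(0,1]$. Both equal $2$ at $\xi=1$. For $\xi<1$ their derivatives satisfy
\[
\xi^{-2}e^{1-1/\xi}-e^{1-\xi}<0,\qquad e^{\xi(1-\xi)}\big[e^{\xi^2-1}-(2\xi-1)\big]>0,
\]
because $2\ln(1/\xi)<1/\xi-\xi$ and $e^{\xi^2-1}>\xi^2\geq2\xi-1$. Thus $\varphi(\xi)<2<\varphi(1)$, that is, $\xi<y_*<1$.

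Write $\log_{1+1/u}N=n+f$, with $n$ an integer and $0\leq f<1$. At $p=n$ one has $1\leq y<1/\xi$, and at $p=n+2$ one has $\xi^2\leq y<\xi$. Equation (\ref{diff}) gives $A_n<A_{n+1}$ and $A_{n+2}>A_{n+3}$ for all large $N$. By Eq.~(\ref{lcp}), every maximizer $p_*$ of $A_p$ then satisfies
\begin{equation}
p_*\in\big\{\lfloor\log_{1+1/u}N\rfloor+1,\ \lfloor\log_{1+1/u}N\rfloor+2\big\}.
\label{mode}
\end{equation}
The choice is decided at $p=n+1$, where $y=\xi^{1-f}$. Let $f_*=1-\ln y_*/\ln\xi$, which lies in $(0,1)$. For any $\eta>0$ and large $N$, we get $p_*=n+1$ if $f<f_*-\eta$, and $p_*=n+2$ if $f>f_*+\eta$. The values of $f$ are dense in $[0,1]$, since $\log_{1+1/u}N$ diverges with vanishing increments. Both cases therefore occur infinitely often, and the conjectured position fails infinitely often for every integer $u\geq1$. For $u=1$, one finds $y_*=2\ln[(1+\sqrt5)/2]$.

To summarize, the limiting functions $s(u,p)$ and $\beta(u,p)$ control the finite system through explicit inequalities, all uniform in $p$. The temperature error is at most $2/N$, the multiplicity is fixed within a factor of $2$, and the heat capacity never exceeds that of the Einstein solid. The number of states gained per added level has a single peak, which at fixed $u$ and large $N$ is located by Eq.~(\ref{mode}). The interval in Eq.~(\ref{entropy}) does not shrink to a point as $N$ grows. At fixed $p$ and $u$, the saddle-point expansion \cite{flajolet} supplies the complementary limit $\Theta\to\frac12\ln[u(1+u)/v]$.

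The results carry over to $N$ free spins of magnitude $S$ in a magnetic field, with $p=2S+1$ and total magnetization $\mathcal M=NS-q$. The limiting inverse temperature solves $\mathcal M/N=SB_S(S\beta)$, where $B_S$ is the Brillouin function. For $0\leq\mathcal M<NS$, Eq.~(\ref{Tminus}) implies
\begin{equation}
-\frac1{N(S+1)-\mathcal M-1}\leq\beta^--\beta\leq\frac1{NS+\mathcal M}.
\end{equation}
The Brillouin law therefore has a guaranteed accuracy for any number of spins and any $S$.

The basic comparison also extends to levels with log-concave degeneracies $g_j$. Suppose that $\psi_j=(j+1)g_{j+1}/g_j$, with $\psi_m=0$, is concave in $j$, as it is for a truncated isotropic oscillator in any dimension. Since $\nu/w$ is log-concave and the means agree, $\nu$ precedes $w$ in the convex order \cite{whitt,yu}. Hence $(q+1)e^{\beta^+}=N\sum_j\psi_j\nu_j\geq N\sum_j\psi_jw_j=q\,e^{\beta}$, which is the lower bound in Eq.~(\ref{Tplus}). Whether similar inequalities hold for interacting spins is left open.

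\begin{thebibliography}{99}

\bibitem{purcell} E. M. Purcell and R. V. Pound, A nuclear spin system at negative temperature, Phys. Rev. \textbf{81}, 279 (1951).

\bibitem{ramsey} N. F. Ramsey, Thermodynamics and statistical mechanics at negative absolute temperatures, Phys. Rev. \textbf{103}, 20 (1956).

\bibitem{swendsen} R. H. Swendsen, Thermodynamics of finite systems: a key issues review, Rep. Prog. Phys. \textbf{81}, 072001 (2018).

\bibitem{burke} P. C. Burke and M. Haque, Entropy and temperature in finite isolated quantum systems, Phys. Rev. E \textbf{107}, 034125 (2023).

\bibitem{desousa} J. R. de Sousa, Exact microcanonical formulation and thermodynamics of equispaced finite-level systems, arXiv:2605.02736 (2026).

\bibitem{fahssi} N.-E. Fahssi, Polynomial triangles revisited, arXiv:1202.0228 (2012).

\bibitem{flajolet} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009, Sec. VIII.8.

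\bibitem{li} J. Li, Asymptotic estimate for the polynomial coefficients, arXiv:1405.1803 (2014).

\bibitem{neuschel} T. Neuschel, A note on extended binomial coefficients, arXiv:1407.7429 (2014).

\bibitem{belbachir} H. Belbachir and J. R. G. Mendon\c{c}a, Bounded compositions and products of chains, or bi(s)nomials everywhere from de Moivre's formula to spin multiplicities and constant-sum codes, arXiv:2610.31865 (2026).

\bibitem{mattner} L. Mattner and B. Roos, Maximal probabilities of convolution powers of discrete uniform distributions, Statist. Probab. Lett. \textbf{78}, 2992 (2008); arXiv:0706.0843.

\bibitem{blp} P. Br\"and\'en, J. Leake, and I. Pak, Lower bounds for contingency tables via Lorentzian polynomials, Israel J. Math. \textbf{253}, 43 (2023).

\bibitem{aravinda} H. Aravinda, Entropy-variance inequalities for discrete log-concave random variables via degree of freedom, Discrete Math. \textbf{347}, 113683 (2024).

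\bibitem{keilson} J. Keilson and H. Gerber, Some results for discrete unimodality, J. Amer. Statist. Assoc. \textbf{66}, 386 (1971).

\bibitem{deboor} C. de Boor, On calculating with B-splines, J. Approx. Theory \textbf{6}, 50 (1972).

\bibitem{whitt} W. Whitt, Uniform conditional variability ordering of probability distributions, J. Appl. Probab. \textbf{22}, 619 (1985).

\bibitem{yu} Y. Yu, Relative log-concavity and a pair of triangle inequalities, Bernoulli \textbf{16}, 459 (2010).

\bibitem{ww} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927, Secs. 12.31--12.33.

\bibitem{efron} B. Efron, Increasing properties of P\'olya frequency functions, Ann. Math. Statist. \textbf{36}, 272 (1965).

\bibitem{joagdev} K. Joag-Dev and F. Proschan, Negative association of random variables, with applications, Ann. Statist. \textbf{11}, 286 (1983).

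\bibitem{odlyzko} A. M. Odlyzko and L. B. Richmond, On the compositions of an integer, in \emph{Combinatorial Mathematics VII}, Lecture Notes in Math. \textbf{829}, Springer, 1980, p. 199.

\end{thebibliography}

\end{document}
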